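\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Ql{\mathbb Q_\ell}
\newcommand\HH{\mathbb H}
\newcommand\DD{\mathbb D}
\newcommand\bG{\mathbf G}
\newcommand\bR{\mathbf R}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\fS{\mathfrak S}
\newcommand\kbar{{\bar k}}
\newcommand\new{\mathrm{new}}
\newcommand\cyc{\mathrm{cyc}}
\DeclareMathOperator\alb{alb}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Char{char}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\GSpin{GSpin}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
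\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Galois action for varieties of Kummer type]
{The Galois action on the cohomology\\ of symplectic varieties of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois representation on the entire $\ell$-adic cohomology of
the Albanese fibers $K_A(v)$ of moduli spaces of stable sheaves on an abelian
surface $A$. The result holds for every primitive Mukai vector with
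$v^2=2n\ge 6$, every fiber, and every ground field, including those whose
characteristic divides $n$. Frei and Honigs treated the case $n=3$.

The answer is built from $H^1(A)$ and one representation $U$ with finite image.
For odd $n$, it is the permutation representation of a torsor under a subgroup
of $(A\times\hat A)[n]$. For even $n$, it involves the Heisenberg group of
$A[2]$, and it need not be the permutation representation of any such torsor.

We deduce this from a formula that holds for every variety of Kummer type in
characteristic zero and requires no extension of the ground field.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian surface over a field $k$, and let $v=(r,l,s)$ be a
primitive Mukai vector with $v^2=2n\ge 6$. For a generic polarization, the
moduli space $M_A(v)$ of stable sheaves is smooth and projective. We write $B$
for its Albanese torsor and $K_A(v)$ for the fiber over a point $b\in B(k)$. In
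characteristic zero, $K_A(v)$ is a hyperk\"ahler variety of dimension $2n-2$,
deformation equivalent to the generalized Kummer variety $K_{n-1}(A)$. The group
$P=A\times\hat A$ acts on $M_A(v)$ and on $B$, and the stabilizer of $b$ is a
finite group scheme $G_A(v)$ of order $n^4$.

Building on work of Hassett and Tschinkel \cite{HT}, Frei and Honigs
\cite[Thm.~1.1]{FH} studied the case $n=3$, $\Char k\ne3$. They express the
Galois representation $H^4$ as the sum of $\Sym^2H^2$ and an $80$-dimensional
part of the permutation representation of $G_A(v)$.

In this paper we find the Galois action in all degrees, for all $n\ge3$, and over
all fields. For a partition $\lambda$ with $\#\lambda$ parts, let $\fS_\lambda$
be the group permuting its equal parts. Let $V_\lambda$ be the sum-zero subspace
of the permutation representation of $\fS_\lambda$ on the parts. Set
\begin{equation}\label{Rm}
R_m^j(A)=\bigoplus_{\lambda\vdash m}
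\Bigl(\textstyle\bigwedge^{j-2(m-\#\lambda)}
\bigl(H^1(A)\otimes V_\lambda\bigr)\Bigr)^{\fS_\lambda}(\#\lambda-m).
\end{equation}
G\"ottsche's formula says that $H^*(A)\otimes R_m^*(A)\cong H^*(A^{[m]})$; see
\cite{GS}. If $U$ is a representation of a finite abelian group, we write $U_d$
for the part on which the group acts through characters of order exactly $d$.

\begin{thm}[Sections~\ref{sec:charzero} and~\ref{sec:charp}]\label{main}
Let $K_A(v)$ be as in Setting~\ref{setting}, over an arbitrary field $k$, and
put $G=G_A(v)(\kbar)$. For every $i$ there is a Galois equivariant isomorphism
\[
H^i(K_A(v))\cong\bigoplus_{dm=n}U_d\otimes R_m^{\,i-2(n-m)}(A)(m-n),
\]
where $U$ is the following representation of $G\rtimes\Gal_k$.
\begin{enumerate}[{\rm(a)}]
\item If $n$ is odd, $U=\Ql[T]$ for the $G$-torsor
$T=\{g\in P(\kbar): g\cdot\iota^*b=b\}$.
\item If $n$ is even and $\Char k\ne2$, $U$ is the representation of
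Construction~\ref{cons}. It is the permutation representation of a $G$-torsor
if $r$ or $s$ is odd, but not in general.
\item If $n$ is even and $\Char k=2$, $U=\Ql[T_0]$ for the $G$-torsor
$T_0=\{g\in P(\kbar): g\cdot b_0=b\}$. Here $b_0\in B(\kbar)$ is a symmetric
point fixed by $\Gal_k$, constructed in Section~\ref{sec:charp}.
\end{enumerate}
\end{thm}

When $\Char k$ divides $n$, we do not assume that $K_A(v)$ is smooth. The
description of $U$ is explicit in (a) and (b), while in (c) we specify $b_0$
only by means of a lift to characteristic zero.

For $n=3$ we have $R_3^4(A)=\Sym^2H^2(K_A(v))$ and $R_1^*(A)=\Ql$. So
Theorem~\ref{main} gives the theorem of Frei and Honigs whenever $T$ has a
rational point, for instance when $b$ is symmetric. For other fibers the group
in their statement has to be replaced by the torsor $T$
(Example~\ref{ex:torsor}). For even $n$ a torsor is not enough, already for
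sixfolds (Example~\ref{ex:signs}). Over a finite field, Theorem~\ref{main} gives
a closed formula for the number of points of $K_A(v)$
(Corollary~\ref{points}).

\medskip

Theorem~\ref{main} comes from a result on all varieties $X$ of Kummer type. The
group $\bG=\GSpin(H^2(X))$ acts on the algebra $H^*(X)$, and $H^3(X)$ is its
spin representation. Let $\nu$ be the spinor norm. Let
$\Gamma\cong(\Z/n\Z)^4$ be the group of automorphisms of $X_\kbar$ that act
trivially on $H^2$ and $H^3$.

\begin{thm}[Section~\ref{sec:general}]\label{general}
Let $X$ be a variety of Kummer type and dimension $2n-2\ge4$ over a field $k$ of
characteristic zero. The Galois action on $H^3(X)$ factors through a
homomorphism $\psi\colon\Gal_k\to\bG(\Ql)$, and there is an isomorphism of
graded representations of $\Gamma\rtimes\Gal_k$
\[
H^*(X)\cong\bigoplus_{dm=n}U(X)_d\otimes
\bigl((\bR_m\otimes\nu^{n-m})\circ\psi\bigr).
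\]
Here $\bR_m$ is the representation of $\bG$ given by
Proposition~\ref{structure}, which depends only on $m$, and $U(X)$ is the
representation with finite image given by Definition~\ref{defU}.
\end{thm}

For odd $n$, the space $U(X)$ is the permutation representation on the $n^4$
involutions of $X_\kbar$ that act trivially on $H^2$. The main step towards
Theorem~\ref{general} is a rigidity statement (Theorem~\ref{rigid}): every graded
algebra automorphism of $H^*(X)$ agrees on $H^*(X)^\Gamma$ with an element of
$\bG$.

\medskip

For $K_{n-1}(A)$ itself, the decomposition in Theorem~\ref{main} goes back to
G\"ottsche and Soergel \cite{GS}. The analogous problem for moduli spaces of
sheaves on K3 surfaces was solved by Frei \cite{Frei}. Floccari \cite{Flo22}
proved that, for the known hyperk\"ahler varieties over finitely generated
fields of characteristic zero, $H^2$ determines the whole Galois representation
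after a finite extension of the field. Theorem~\ref{general} describes what is
lost in that extension for varieties of Kummer type.

Two of our geometric ingredients appear in recent work on the Hodge conjecture
for these varieties, by Floccari and Fu \cite{FF1,FF2} and by Wen and Wen
\cite{WW}, following Floccari's treatment of sixfolds \cite{Flo23}.
Proposition~\ref{structure}(a) is \cite[Thm.~2.6]{FF1}. These papers also show
that fixed loci of involutions detect the non-invariant cohomology. For this they
compute local intersection numbers like those of Lemma~\ref{local}; see
\cite[\S8]{FF1}, \cite[\S3]{FF2}, and \cite[\S3.2]{WW}, where torus localization
is used as it is here. We include proofs of the forms of these statements that we
need. The filtration in Section~\ref{sec:ring} is of the kind used by Li, Qin and
Wang \cite{LQW} to find generators for the cohomology of Hilbert schemes. The
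description of fixed loci by equivariant sheaves is developed in \cite{BO}.

\subsubsection*{Outline}
Section~\ref{sec:background} collects background and defines $U$ for even $n$.
Section~\ref{sec:ring} studies the cohomology ring and proves the rigidity
statement. In Section~\ref{sec:fixed} we define $U(X)$, map it into the
cohomology, and compute it for $K_A(v)$. Theorems~\ref{main} and~\ref{general}
are proved in Section~\ref{sec:galois}, and Section~\ref{sec:examples} contains
examples.

\subsubsection*{Notation}
We put $\Gal_k=\Aut(\kbar/k)$ and fix a prime $\ell\ne\Char k$. For a variety $X$
over $k$ we abbreviate $H^i_{\text{\'et}}(X_\kbar,\Ql)$ to $H^i(X)$, and $\cyc$
is the cyclotomic character. Multiplication by $-1$ on an abelian variety is
$\iota$, and $e_2\colon A[2]\times\hat A[2]\to\{\pm1\}$ is the Weil pairing. We
set $n'=\lfloor n/2\rfloor$.

\section{Moduli spaces and varieties of Kummer type}\label{sec:background}

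\subsection{The varieties $K_A(v)$}

\begin{setting}\label{setting}
Let $A$ be an abelian surface over $k$. Let $v=(r,l,s)$ be a geometrically
primitive Mukai vector with $v^2=2n\ge6$. We assume that $r>0$, or that $r=0$,
$l$ is effective and $s\neq0$. Fix a polarization $H$ for which every semistable
sheaf on $A_\kbar$ with Mukai vector $v$ is stable. Let $\Phi$ be the
Fourier--Mukai transform, let $\hat l$ be the first Chern class of $\Phi(v)$, and
let
\[
\alb\colon M_A(v)\to B=\Pic^l_A\times\Pic^{\hat l}_{\hat A},\qquad
\cF\mapsto(\det\cF,\det\Phi\cF).
\]
Fix $b\in B(k)$ and put $K=K_A(v)=\alb^{-1}(b)$.
\end{setting}

This is \cite[Setting~2.4]{FH} with the condition on the characteristic removed.
A point $(x,y)\in P$ acts on $M_A(v)$ by $\cF\mapsto L_y\otimes t_x^*\cF$. The
map $\alb$ is equivariant if $P$ acts on $B$ through the isogeny
\[
\phi(x,y)=(\phi_l(x)+ry,\ \phi_{\hat l}(y)-sx),
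\]
whose kernel is $G_A(v)\subset P[n]$ \cite[Thm.~3.1]{FH}. Hence
$P\times K\to M_A(v)$ is a $G_A(v)$-torsor.

Suppose that $\Char k=0$. Then $K$ is of Kummer type \cite[Thm.~0.2]{Yos}. The
automorphisms of $K_\kbar$ that act trivially on $H^2$ are the elements of
$G=G_A(v)(\kbar)\cong(\Z/n\Z)^4$ together with the involutions $g\circ\iota^*$
for $g\in P(\kbar)$ with $g\cdot\iota^*b=b$. Among these, $G$ is the subgroup
acting trivially on $H^3$. See \cite[Thm.~3.15]{FH} and \cite[Lem.~10.1]{Ma23}.

\subsection{Varieties of Kummer type}\label{sec:kummer}
A smooth projective variety $X$ in characteristic zero is of \emph{Kummer type}
if it descends to a subfield of $\C$ and becomes, over $\C$, deformation
equivalent to some $K_{n-1}(A)$. We always take $n\ge3$, so that $b_1=0$, $b_2=7$
and $b_3=8$.

Let $\Aut_0$ be the group of automorphisms of $X_\kbar$ acting trivially on
$H^2$. These groups form a local system in any smooth family of such complex
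manifolds \cite[Thm.~2.1]{HT}, so their fixed loci deform as well. For
$K_{n-1}(A)$ we have $\Aut_0=A[n]\rtimes\langle\iota\rangle$ and $\Gamma=A[n]$
\cite{BNS}.

Let $q$ be the Beauville--Bogomolov form on $H^2$. The group
$\bG=\GSpin(H^2,q)$ is split. By results of Looijenga--Lunts and Verbitsky
\cite{LL,Ver}, recalled in \cite[\S2]{Flo22}, it has an action $\rho$ on
$H^*(X)$ by graded algebra automorphisms with the following properties.
\begin{itemize}
\item A central element $t\in\mathbb G_m$ acts on $H^j$ by $t^j$, and
$\nu(t)=t^2$.
\item The Lie algebra $\mathfrak{so}(H^2)$ acts through the Lie algebra generated
by the Lefschetz operators $L_h$ and their duals $\Lambda_h$, for $h\in H^2$.
Over $\C$, it contains the Weil operator of $X$.
\item $H^2$ is the standard representation twisted by $\nu$, and $H^3$ is the
spin representation, which is faithful.
\end{itemize}
An automorphism of the graded algebra $H^*(X)$ that fixes $H^2$ commutes with all
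$L_h$ and $\Lambda_h$, and so with $\rho$. In particular $\Gamma$ commutes with
$\rho$. We grade every representation of $\bG$ by the weights of the center.

\subsection{The representation $U$ for even $n$}

\begin{cons}\label{cons}
In Setting~\ref{setting}, let $n$ be even and $\Char k\ne2$. All points below are
$\kbar$-points. Let $\Sigma$ be the space of functions $A[2]\to\Q$, with its
standard scalar product. For $(x,y)\in P[2]$, consider the operator on $\Sigma$
that sends $\tau$ to
\[
z\mapsto e_2(z,y)\,\tau(z+x).
\]
These operators and their negatives form the Heisenberg group $\cH$, of order
$2^9$, which acts absolutely irreducibly on $\Sigma$. We write $h\mapsto\bar h$
for the projection $\cH\to P[2]$.

Let $\cT$ be the set of $\tau\in\Sigma$ with $\langle\tau,\tau\rangle=16$ that
are eigenvectors of every $h$ with $\bar h\in G[2]$. Put
$\hat\tau(y)=\frac14\sum_z e_2(z,y)\tau(z)$. A symmetric line bundle is
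determined by its N\'eron--Severi class and its quadratic function, which records
the action of the normalized linearization on the fibers over the $2$-torsion
points. For $\tau\in\cT$, let $b_\tau\in B$ be the pair of symmetric line bundles
with quadratic functions
\begin{equation}\label{quad}
z\mapsto(-1)^{(\tau(z)-\tau(0))/2}\qquad\text{and}\qquad
y\mapsto(-1)^{(\hat\tau(y)-\hat\tau(0))/2}.
\end{equation}
We will see in Sections~\ref{sec:UK} and~\ref{sec:charp} that these bundles
exist, that $\cT$ is a single $\cH$-orbit of size $32$, and that
$b_{h\tau}=\bar h\cdot b_\tau$. Thus $\cH$ acts freely on
\[
Y=\{(g,\tau)\in P\times\cT: g\cdot b_\tau=b\}
\qquad\text{by}\qquad h(g,\tau)=(g+\bar h,h\tau).
\]
We define $U=\Map_{\cH}(Y,\Sigma\otimes\Ql)$, the space of $\cH$-equivariant
maps. The group $G$ acts on $U$ by translating $g$, and $\Gal_k$ acts by
transport of structure.
\end{cons}

\section{The cohomology ring of a variety of Kummer type}\label{sec:ring}

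In this section $X$ is a complex variety of Kummer type and cohomology has
complex coefficients. For a character $\chi$ of $\Gamma$, let $H_\chi$ be the
$\chi$-isotypic part of $H^*(X)$, and let $R=H^*(X)^\Gamma$. All statements are
invariant under deformation, so we take $X=K_{n-1}(A)$.

\subsection{The Lehn--Sorger model}
The map $A\times X\to A^{[n]}$ is an \'etale cover with group $\Gamma$. The
algebra $\HH=H^*(A)\otimes H^*(X)$ is the sum of the spaces
$\HH_\chi=H^*(A)\otimes H_\chi$. Each of these is the cohomology of $A^{[n]}$
with coefficients induced by a rank one local system $\mathcal L_\chi$ on $A$,
of the same order as $\chi$. Lehn and Sorger \cite{LS} for $\chi=1$, and
Nieper-Wi\ss kirchen \cite{NW} in general, give isomorphisms
\[
\HH_\chi\cong\Bigl(\bigoplus_{g\in\fS_n}\
\bigotimes_{c\text{ a cycle of }g}H^*(A,\mathcal L_\chi^{|c|})\Bigr)^{\fS_n}
\]
that carry the cup product to an explicit product; see also \cite{FTV}. If $\chi$
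has order $d$, the factor belonging to $c$ is $H^*(A)$ when $d$ divides $|c|$,
and is zero otherwise.

A \emph{monomial} for $\chi$ is therefore a permutation whose cycle lengths are
divisible by $d$, with a homogeneous label $\alpha_c\in H^*(A)$ on each cycle.
Its degree is $\sum_c(\deg\alpha_c+2|c|-2)$. We use two properties of the product
of a monomial over $g$ with a monomial over $g'$.
\begin{itemize}
\item It lies over $gg'$ and is computed separately on each orbit of
$\langle g,g'\rangle$.
\item Suppose that on such an orbit the lengths of $g$ and $g'$, as products of
transpositions, add up to the length of $gg'$. Then the orbit is a cycle of
$gg'$, and its label is the cup product of all the labels on the orbit.
\end{itemize}

Call a cycle \emph{idle} if it has length $d$ and label $1$. The \emph{weight} of
a monomial is the number of points in its non-idle cycles, divided by $d$. Let
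$\Fil_w\HH_\chi$ be the span of the symmetrizations of monomials of weight at
most $w$.

Let $h\in H^2(A)$ with $h^2\ne0$, and let $h^{(n)}=\sum_i h_i\in\HH_1$ be the
corresponding class on $A^{[n]}$. Multiplication by $h^{(n)}$ acts on a monomial
as $\sum_c|c|\,L_h$, where the term indexed by $c$ acts on the label $\alpha_c$.
Its commutator with
\begin{equation}\label{Lambda}
\Lambda=\sum_c|c|^{-1}\Lambda_h
\end{equation}
is $\sum_c(\deg\alpha_c-2)$, which is the degree minus $2n$. So $\Lambda$ is the
dual Lefschetz operator of $h^{(n)}$ on $\HH$. It preserves each $\Fil_w$,
because $\Lambda_h(1)=0$.

\subsection{The isotypic parts}
Put $E=H^1(A)$. The inclusion $H^2(A)\subset H^2(X)$ gives a subgroup
\[
\bG_6=\GSpin(H^2(A))=\{(g,c)\in\GL(E)\times\mathbb G_m:\det g=c^2\}
\]
of $\bG$, on which $\nu(g,c)=c$. It contains a maximal torus of $\bG$. Replacing
$H^1(A)$ by $E$ and $\Ql(-1)$ by $\nu$ in \eqref{Rm} defines a representation
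$R_m(E)$ of $\bG_6$.

\begin{prop}\label{structure}
Let $\chi$ have order $d$, and let $m=n/d$.
\begin{enumerate}[{\rm(a)}]
\item The lowest nonzero graded piece of $H_\chi$ is a line in degree $2(n-m)$,
and it generates $H_\chi$ as an $R$-module.
\item As a representation of $\bG$, we have $H_\chi\cong\bR_m\otimes\nu^{n-m}$,
where $\bR_m$ is the unique representation whose restriction to $\bG_6$ is
$R_m(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $u_\chi$ be the sum of all monomials of weight zero. It spans the lowest
graded piece of $\HH_\chi$, so it lies in $H_\chi$, and its degree is $2(n-m)$.
We show by induction on $w\le m$ that $\Fil_w\HH_\chi\subset\HH_1u_\chi$.

Let $x$ be a monomial of weight $w$ for the trivial character, and let $J$ be the
union of its non-idle cycles. Let $y$ be a term of $u_\chi$. The cycles of $y$
that miss $J$ remain idle in $xy$. So $xy$ has weight less than $w$ unless the
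points of $J$ lie in $w$ different cycles of $y$. In that case lengths add, and
each non-idle $j$-cycle of $x$ becomes a $dj$-cycle of $xy$ with the same label.
The terms $y$ of this kind are permuted transitively by the permutations that fix
$J$ pointwise, and these permutations fix $x$. Hence, modulo $\Fil_{w-1}$, the
product of $u_\chi$ with the symmetrization of $x$ is a positive multiple of the
symmetrization of $xy$. Up to conjugation, every monomial of weight $w$ for
$\chi$ has the form $xy$. Thus $\HH_\chi=\HH_1u_\chi$, and restricting to $X$
gives $H_\chi=Ru_\chi$.

(b) On $A\times X$ we have $h^{(n)}=nh\otimes1+1\otimes h$. So the commutator of
multiplication by $h'^{(n)}$ with $\Lambda$ is the sum of the operators
$[L_{h'},\Lambda_h]$ of $A$ and of $X$. By \eqref{Lambda}, it acts on monomials
by applying $[L_{h'},\Lambda_h]$ to each label in turn. These commutators generate
the grading operator and $\mathfrak{so}(H^2(A))=\mathfrak{sl}(E)$. Therefore the
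diagonal action of $\mathfrak{sl}(E)$ on $H^*(A)\otimes H_\chi$ is the action on
labels. Dividing all cycle lengths by $d$, we get
\[
\textstyle\bigwedge^*E\otimes H_\chi\cong
\bigoplus_{\lambda\vdash m}\bigl(\bigwedge^*(E\otimes\C^{\#\lambda})\bigr)^{\fS_\lambda}
\otimes\nu^{n-\#\lambda}
\cong\bigwedge^*E\otimes R_m(E)\otimes\nu^{n-m}
\]
as representations of $\bG_6$. We may cancel $\bigwedge^*E$, since the character
ring of a torus is a domain. Finally, a representation of $\bG$ is determined by
its restriction to a maximal torus.
\end{proof}

\subsection{Automorphisms of the cohomology ring}

\begin{thm}\label{rigid}
Let $f$ be a graded algebra automorphism of $H^*(X)$. There is a unique $g\in\bG$
such that $f$ and $\rho(g)$ agree on $H^2\oplus H^3$, and then they agree on all
of $R$.
\end{thm}

\begin{proof}
By Fujiki's relation $\int\alpha^{2n-2}=c\,q(\alpha)^{n-1}$, the map $f$ is a
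similitude on $H^2$. As $b_2$ is odd, every similitude comes from $\bG$, so we
may assume that $f$ fixes $H^2$. Then $f$ commutes with $\rho$, and it acts on
the irreducible representation $H^3$ by a scalar. It also preserves the
nondegenerate form $\int xy\,\omega^{2n-5}$ on $H^3$, where $\omega$ is ample, so
the scalar is $\pm1$. Composing with $\rho(-1)$ if necessary, we may assume that
$f$ fixes $H^2\oplus H^3$. Uniqueness holds because $H^3$ is faithful.

Let $\HH^f$ be the subalgebra of $\HH$ fixed by $1\otimes f$. It contains all
classes of degree at most $3$. In particular $1\otimes f$ fixes $h^{(n)}$, so it
commutes with $\Lambda$. Hence $\HH^f$ is closed under the bracket
\[
\{x,y\}=\Lambda(xy)-\Lambda(x)y-x\Lambda(y).
\]
We must show that $\HH_1\subset\HH^f$. From now on $\Fil_w$ refers to $\HH_1$.

For $\alpha\in H^*(A)$, let $C_i(\alpha)$ be the sum, over all ordered $i$-tuples
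of distinct points of $\{1,\dots,n\}$, of the corresponding $i$-cycle labeled by
$\alpha$, with all other points idle. Define $C_{i,j}(\alpha,\beta)$ in the same
way using pairs of disjoint tuples. Sorting pairs of tuples by the number of
points they share gives
\[
C_i(\alpha)C_j(\beta)\equiv C_{i,j}(\alpha,\beta)+ij\,C_{i+j-1}(\alpha\beta)
\pmod{\Fil_{i+j-2}}.
\]
When we form the bracket using \eqref{Lambda}, the terms $C_{i,j}$ cancel. So,
modulo $\Fil_{i+j-2}$,
\[
\{C_i(\alpha),C_j(\beta)\}\equiv ij\,C_{i+j-1}\Bigl(
\frac{\Lambda_h(\alpha\beta)}{i+j-1}-\frac{\Lambda_h(\alpha)\beta}{i}
-\frac{\alpha\Lambda_h(\beta)}{j}\Bigr).
\]
We have $\Lambda_h(h)=2$, and $\Lambda_h(ha)=a$ for $a\in H^1(A)$. Modulo
$\Fil_{i-1}$ we obtain, for $a,a'\in H^1(A)$,
\begin{align}
\{C_{i-1}(\alpha),C_2(1)\}&\equiv-\tfrac2i\,C_i(\Lambda_h\alpha)
\qquad(i\ge2),\label{br1}\\
\{C_i(h),C_1(ha)\}&\equiv-(i+2)\,C_i(ha),\label{br2}\\
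\{C_i(ha),C_1(ha')\}&\equiv-(i+1)\,C_i(haa').\label{br3}
\end{align}

We prove that $\Fil_i\subset\HH^f$ by induction, starting from $\Fil_0=\C$.
Modulo $\Fil_{i-1}$, a symmetrized monomial of weight $i$ is a multiple of the
product of the classes $C_{|c|}(\alpha_c)$ over its non-idle cycles. So it is
enough to show that $C_i(\alpha)\in\HH^f$ for all $\alpha$.

If $i=1$, this holds for $\deg\alpha\le3$ by degree, and then for $\deg\alpha=4$
by \eqref{br3}. Let $i\ge2$. The class $C_2(1)$ has degree $2$, and the image of
$\Lambda_h$ on $H^*(A)$ is $H^0\oplus H^1\oplus\C h$. Letting $h$ vary,
\eqref{br1} gives the claim for $\deg\alpha\le2$. Then \eqref{br2} gives it for
$\deg\alpha=3$, and \eqref{br3} for $\deg\alpha=4$.
\end{proof}

\section{Symplectic involutions and their fixed loci}\label{sec:fixed}

\subsection{The representation $U(X)$}
Let $X$ be of Kummer type over a field $k$ of characteristic zero. Let $I$ be the
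set of involutions in $\Aut_0\setminus\Gamma$ whose fixed locus has dimension
$2n'$. By \cite{KMO}, the set $I$ is a single orbit under conjugation by
$\Gamma$, with stabilizer $\Gamma[2]$, and each $\kappa\in I$ has a unique fixed
component $W_\kappa$ of dimension $2n'$. For odd $n$, we have
$I=\Aut_0\setminus\Gamma$.

On $K_{n-1}(A)$, the component $W_\iota$ is the closure of the set of reduced
subschemes $\{\pm x_1,\dots,\pm x_{n'}\}$ if $n$ is even, and
$\{0,\pm x_1,\dots,\pm x_{n'}\}$ if $n$ is odd. It is symplectic and birational
to $K_1(A)^{[n']}$.

Let $n$ be even. The birational map is $A[2]$-equivariant and is an isomorphism
in codimension one. So $H^2(W_\iota)$ is the sum of $H^2(A)$, the permutation
representation on the sixteen exceptional curves of $K_1(A)$, and one invariant
class. By deformation, every $W_\kappa$ has $b_1=0$, $b_2=23$ and $h^{2,0}=1$,
and each nontrivial character of $\Gamma[2]$ occurs once in $H^2(W_\kappa)$. Let
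$H^2(W_\kappa)^\new$ be the sum of these fifteen eigenlines. It is of type
$(1,1)$, because the symplectic form is $\Gamma$-invariant.

\begin{defn}\label{defU}
Let $\epsilon$ be the determinant of the Galois representation $H^2(X)(1)$. We
set $U(X)=\Ql[I]$ if $n$ is odd, and
\[
U(X)=\Ql[I]\oplus\Bigl(\epsilon\otimes\bigoplus_{\kappa\in I}H^2(W_\kappa)^\new(1)\Bigr)
\]
if $n$ is even.
\end{defn}

This is a representation of $\Gamma\rtimes\Gal_k$, and its restriction to
$\Gamma$ is the regular representation. It has finite image, since $\epsilon^2=1$
(see Section~\ref{sec:general}) and the new classes are divisor classes. After
trivializing $\epsilon$ and $\Ql(1)$ as vector spaces, we get a
$\Gamma$-equivariant map
\[
\cl\colon U(X)\to H^*(X).
\]
It sends $\kappa$ to $[W_\kappa]$, and it is push-forward on the new classes.

\begin{prop}\label{inject}
The map $\cl$ is injective, and its image is killed by $\mathfrak{so}(H^2)$.
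\end{prop}

We first compute some intersection numbers on $X=K_{n-1}(A)$ over $\C$. Put
$W=W_\iota$. For $x\in A[n]$, let $Z_x\subset X$ be the variety of subschemes
supported at $x$. It is irreducible of dimension $n-1$. Let $N$ be the
tautological bundle, with fiber $H^0(\cO_Z)$ at $Z$, and let
$N|_W=N_+\oplus N_-$ be its decomposition under $\iota$.

\begin{lemma}\label{local}
If $n$ is odd, then $\int_W[Z_0]\ne0$. If $n$ is even, then
\[
\int_W[Z_0]\,c_1(N)\ne0\qquad\text{and}\qquad
\int_W[Z_0]\,\bigl(c_1(N_+)-c_1(N_-)\bigr)\ne0.
\]
\end{lemma}

\begin{proof}
The integrals depend only on a neighborhood of $Z_0$. So we may compute them on
the variety $Q$ of length $n$ subschemes of $\C^2$ with barycenter $0$. We
replace $W$ by the union $W'$ of the $2n'$-dimensional components of $Q^\iota$.
Let $\C^*$ act on $\C^2$ with weights $(1,-1)$, so that $-1$ acts as $\iota$.

Let $N_0\subset N$ be the subbundle of functions of trace zero. On the universal
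subscheme, which is finite and flat over $Q$, evaluation is an invariant section
of the pullback of $N_0^\vee$. It vanishes at $(Z,p)$ exactly when $Z$ is
supported at $p$, which forces $p=0$. The zero locus thus has the expected
codimension $n-1$, and the equivariant class of $Z_0$ is a positive multiple of
$c_{n-1}(N_0^\vee)$; compare \cite{Hai}.

We apply the localization formula on $W'$, with the equivariant parameter set to
$1$. The fixed points of $\C^*$ are the monomial ideals, and the weights of
$N^\vee$ are the contents of the boxes of the Young diagram. So
$c_{n-1}(N_0^\vee)$ vanishes unless the diagram is a hook. For the hook with arm
$a$ and leg $a'$, where $a+a'=n-1$, it equals $(-1)^{a'}a!\,a'!$. The hook
lengths are $n$, $1,\dots,a$, and $1,\dots,a'$. The tangent weights of $Q^\iota$
are the even hook lengths and their negatives. Put
$w_{ij}=\binom{2i}{i}\binom{2j}{j}$.

If $n$ is odd, the hook lies on $W'$ exactly when $(a,a')=(2i,2j)$, and it then
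contributes $(-4)^{-n'}w_{ij}$. All contributions have the same sign.

If $n$ is even, every hook lies on $W'$. Transposing the hook changes the signs
of $c_{n-1}(N_0^\vee)$ and of $c_1(N_\pm)$. So it suffices to sum over
$(a,a')=(2i+1,2j)$ with $i+j=n'-1$. Such a hook contributes
$(-1)^{n'}4^{1-n'}n^{-2}(2i+1)w_{ij}$ times the weight of the degree two class.
Its even contents add up to $n'(i-j)$, and its odd contents add up to
$n'(i-j+1)$. Up to nonzero constants, the two integrals are therefore
\[
\sum(2i+1)(2i-2j+1)\,w_{ij}\qquad\text{and}\qquad\sum(2i+1)\,w_{ij}.
\]
The second sum is positive. Symmetrizing the first in $i$ and $j$ turns it into
$\sum\bigl(2(i-j)^2+i+j+1\bigr)w_{ij}$, which is also positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inject}]
We may work over $\C$. The image of $\cl$ is spanned by classes that remain of
type $(j,j)$ on all small deformations of $X$. So it is killed by the Weil
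operators of all these deformations. By the local Torelli theorem their periods
are Zariski dense in the period quadric. Hence these operators span a nonzero
ideal of the simple Lie algebra $\mathfrak{so}(H^2)$, and the second claim
follows.

For injectivity we may take $X=K_{n-1}(A)$. It suffices to show that $\cl$ is
nonzero on each eigenline $U(X)_\chi$. For $w\in H^*(W)$, put
\[
w_\chi=\sum_{\gamma\in\Gamma}\chi(\gamma)^{-1}\gamma_*(w)\in H^*(X).
\]
The group $\Gamma$ permutes the $Z_x$ by translation, and $Z_x$ misses $W$ unless
$2x=0$.

Suppose that $\chi$ is trivial on $\Gamma[2]$, and take $w=1$. Then
$\int w_\chi[Z_0]=\int_W[Z_0]$ for odd $n$, and
$\int w_\chi[Z_0]c_1(N)=16\int_W[Z_0]c_1(N)$ for even $n$. Both are nonzero by
Lemma~\ref{local}.

Suppose that $\chi$ is nontrivial on $\Gamma[2]$, so that $n$ is even. The derived
restriction to $\{0\}\times W$ of the structure sheaf of the universal subscheme
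splits under $\iota$ as $\mathcal E_+\oplus\mathcal E_-$. Take
$w=c_1(\mathcal E_+)-c_1(\mathcal E_-)$. This class vanishes near $W\cap Z_x$ for
$x\neq0$. Near $W\cap Z_0$, the Koszul resolution of the origin shows that it
equals $4(c_1(N_+)-c_1(N_-))$. So $\int w_\chi[Z_0]\ne0$ by Lemma~\ref{local}.
Only the new part of $w$ contributes to $w_\chi$, so $w_\chi$ lies in
$\cl(U(X)_\chi)$.
\end{proof}

\subsection{The case of $K_A(v)$}\label{sec:UK}
We return to Setting~\ref{setting}, with $\Char k=0$. There is a Severi--Brauer
fibration $\widetilde M\to M_A(v)$ of positive relative dimension such that
$A\times\widetilde M$ carries a universal sheaf $\cF$. One may take the space of
pairs consisting of a stable sheaf and a line in the space of sections of a fixed
large twist of it. A tilde will denote preimages in $\widetilde M$.

We use the following results of Markman \cite[Thm.~1, Cor.~2, and \S\S2--3]{Ma02}.
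Suppose that $V_0\to V_1\to V_2$ is a complex of vector bundles on a smooth
variety. Suppose that the cokernel of the second map and the cokernel of the dual
of the first map are line bundles on a smooth subvariety $\Delta$ of even
codimension $c$, and that $V_1-V_0-V_2$ has rank $c-2$. Then
\begin{equation}\label{diagonal}
c_c(V_1-V_0-V_2)=[\Delta].
\end{equation}
The relative $R\Hom$ complex $\mathcal C$ of the universal sheaf on
$\widetilde M\times\widetilde M$ is of this form, with $\Delta$ the preimage of
the diagonal of $M_A(v)$. Consequently $H^*(M_A(v))$ lies in the algebra
generated by the K\"unneth components of $\ch(\cF)$.

\begin{lemma}\label{lowdegree}
There are Galois equivariant isomorphisms
\[
H^2(K)\cong H^2(A)\oplus\Ql(-1),\qquad H^3(K)\cong H^3(A)\oplus H^1(A)(-1).
\]
In particular $\epsilon=1$.
\end{lemma}

\begin{proof}
The first is \cite[Lem.~5.7]{FH}, a consequence of \cite[Thm.~0.2]{Yos}. It gives
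$\epsilon=1$, because $\det H^2(A)=(\det H^1(A))^3=\Ql(-6)$.

Since $H^1(K)=0$, we have $H^3(\widetilde K)=H^3(K)$. The K\"unneth components of
$\ch_2(\cF)$ and $\ch_3(\cF)$ therefore give an equivariant map
$H^3(A)\oplus H^1(A)(-1)\to H^3(K)$. As $G$ acts trivially on $H^3(K)$ and
$M_A(v)=(P\times K)/G_A(v)$, every class in $H^3(K)$ extends to $M_A(v)$. So it
is a polynomial in K\"unneth components. Products do not contribute in degree
$3$, again because $H^1(K)=0$. Thus the map is surjective, and both sides have
dimension $8$.
\end{proof}

\begin{prop}\label{computeU}
If $n$ is odd, then $U(K)=\Ql[T]$, where $\gamma\in G$ acts on $T$ as translation
by $2\gamma$. If $n$ is even, then $U(K)$ is isomorphic to the representation $U$
of Construction~\ref{cons}.
\end{prop}

For odd $n$, doubling the action of $G$ changes neither the spaces $U_d$ nor
their invariants under any subgroup of $G$.

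\begin{proof}
For odd $n$, the map $g\mapsto g\circ\iota^*$ identifies $T$ with $I$. Let $n$ be
even. We work over $\kbar$.

\medskip\noindent\emph{Step 1: trace functions.}
A stable sheaf $F$ fixed by $\iota^*$ has a linearization, unique up to sign. Let
$\tau_F(z)\in\Z$ be the alternating trace of $\iota$ on the derived fiber of $F$
at $z\in A[2]$. The function $\tau_F$ is locally constant in families of
linearized sheaves. Acting on $F$ by $(x,y)\in P[2]$ changes $\tau_F$ by the
corresponding operator of $\cH$, up to the choice of sign.

By the holomorphic Lefschetz formula, the trace function of $\Phi F$ is
$\hat\tau_F$. The linearization acts on the fiber of $\det F$ at $z$ by
$(-1)^{(r-\tau_F(z))/2}$, and similarly for $\det\Phi F$. So $\alb(F)$ is the
symmetric point with quadratic functions \eqref{quad}.

The same formula shows that $\iota$ has trace $\frac14\langle\tau_F,\tau_F\rangle$
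on $\sum(-1)^i\Ext^i(F,F)$. This virtual space has dimension $-2n$, and $\iota$
acts trivially on $\Ext^0$ and $\Ext^2$. Hence the fixed locus of $\iota^*$ in
$M_A(v)$ has dimension
\begin{equation}\label{dimfix}
n+2-\tfrac18\langle\tau_F,\tau_F\rangle
\end{equation}
at $F$. This fixed locus lies over the finite set of symmetric points of $B$.

\medskip\noindent\emph{Step 2: the set $I$.}
Choose $\kappa\in I$ and write $\kappa=g\iota^*g^{-1}$ with $g\in P$. Then
$W_0=g^{-1}W_\kappa$ is the unique $n$-dimensional fixed component of $\iota^*$
in the fiber over $g^{-1}b$. Let $\pm\tau_0$ be its trace function. By
\eqref{dimfix} we have $\langle\tau_0,\tau_0\rangle=16$. The group $G[2]$ commutes
with $\iota^*$, so it preserves $W_0$. Therefore $\tau_0\in\cT$.

Lift $G[2]$ to $\cH$ by requiring that it fix $\tau_0$. Noncentral elements of
$\cH$ have trace zero, so $\Sigma$ is the regular representation of $G[2]$. The
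group $\cH$ permutes the sixteen eigenlines, and it does so transitively because
$\Sigma$ is irreducible. Thus $\cT=\cH\tau_0$ has $32$ elements, and the
stabilizer in $P[2]$ of each eigenline is $G[2]$.

For $\tau=h\tau_0$, put $W_\tau=\bar hW_0$. Its trace function is $\pm\tau$. So
$b_\tau$ exists, $b_{h\tau}=\bar h\cdot b_\tau$, and $W_\tau$ is the
$n$-dimensional fixed component in the fiber over $b_\tau$. For $(g,\tau)\in Y$,
the involution $\kappa=g\iota^*g^{-1}$ belongs to $I$, and $W_\kappa=gW_\tau$.
This defines a $G\rtimes\Gal_k$-equivariant map $Y/\cH\to I$. It is bijective,
since $G$ is transitive on $I$ and both sets have $n^4/16$ elements.

\medskip\noindent\emph{Step 3: the new classes.}
Fix $\tau\in\cT$, and write $W=W_\tau$ and $K'=\alb^{-1}(b_\tau)$. Since
$\tau\ne0$, any family of sheaves in $W$ has a unique linearization with trace
function $\tau$. Let $\cF_z^+\oplus\cF_z^-$ be the resulting decomposition of the
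derived restriction of $\cF$ to $\{z\}\times\widetilde W$, and put
$c_z=c_1(\cF_z^+)-c_1(\cF_z^-)$.

If $\xi\in\Sigma$ is integer valued and orthogonal to $\tau$, then scalar
automorphisms of the family act trivially on
$\bigotimes_z(\det\cF_z^+\otimes(\det\cF_z^-)^{-1})^{\xi(z)}$. This line bundle
therefore descends to $W$ and does not depend on the choice of family. We obtain
a canonical map
\[
\mu_\tau\colon\tau^\perp\otimes\Ql\to H^2(W)(1),\qquad
\xi\mapsto\textstyle\sum_z\xi(z)c_z.
\]
These maps are compatible with $\Gal_k$, and
$\mu_{h\tau}(h\xi)=\bar h_*\mu_\tau(\xi)$ for $h\in\cH$. In particular the image
of $\mu_\tau$ lies in $H^2(W)^\new(1)$. We claim that $\mu_\tau$ is injective, and
hence is an isomorphism onto this $15$-dimensional space.

Let $\mathcal C^+$ be the $\iota$-invariant summand of the restriction of
$\mathcal C$ to $\widetilde W\times\widetilde W$. The groups $\Ext^0$ and $\Ext^2$
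of a sheaf with itself are invariant. So $\mathcal C^+$ satisfies the hypotheses
of \eqref{diagonal} for $\Delta=\widetilde W\times_W\widetilde W$ and $c=n$. By
the Lefschetz--Riemann--Roch formula,
\[
2\ch(\mathcal C^+)=\ch(\mathcal C)+\tfrac14\sum_z
\bigl(\ch\cF_z^+-\ch\cF_z^-\bigr)^\vee\boxtimes\bigl(\ch\cF_z^+-\ch\cF_z^-\bigr).
\]
Every class pulled back from $W$ is in the image of the correspondence
$[\Delta]$. So it lies in the algebra generated by the restriction of
$H^*(\widetilde K')$ and the components of the classes $\ch\cF_z^+-\ch\cF_z^-$.
Also, $H^2(\widetilde K')$ contains a relatively ample class, and
$H^1(\widetilde K')=0$. It follows that $H^2(\widetilde W)$ is spanned by the
image of $H^2(\widetilde K')$ and the sixteen classes $c_z$. As
$b_2(\widetilde W)=24$ and $b_2(\widetilde K')=8$, the $c_z$ are linearly
independent. This proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
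Let $f\in U$ and $\kappa\in I$. Choose $(g,\tau)\in Y$ over $\kappa$, and write
$f(g,\tau)=a\tau+\xi$ with $\xi\perp\tau$. The pair
\[
(a,\ g_*\mu_\tau(\xi))\in\Ql\oplus H^2(W_\kappa)^\new(1)
\]
does not depend on the choice. Since $\epsilon=1$, these pairs define a
$G\rtimes\Gal_k$-equivariant map $U\to U(K)$. It is an isomorphism by Steps 2
and~3.
\end{proof}

The next lemma finds permutation representations inside $U$. Its proof uses only
the properties listed in Construction~\ref{cons}.

\begin{lemma}\label{perm}
Let $n$ be even and let $D\subset A[2]$ be a Galois stable subgroup. Put
$P_D=D\times D^\perp\subset P[2]$, lifted to $\cH$ so as to fix the indicator
function $1_D$. Then $\cT_D=\{\tau\in\cT:\langle\tau,1_D\rangle>0\}$ is a single
$P_D$-orbit. If $Y_D\subset Y$ is its preimage, then $Y_D/P_D$ is a torsor under
$G/(G\cap P_D)$, and
\[
U^{G\cap P_D}\cong\Ql[Y_D/P_D].
\]
\end{lemma}

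\begin{proof}
Let $c=|G\cap P_D|$. The subspace of $\Sigma$ fixed by $G\cap P_D$ has dimension
$16/c$, contains $1_D$, and is spanned by elements of $\cT$. So it contains some
$\tau\in\cT_D$. The $P_D$-orbit of $\tau$ consists of $16/c$ vectors of $\cT_D$,
which lie in this subspace and on distinct lines. Elements of $\cT$ outside the
subspace are orthogonal to $1_D$. Hence $\cT_D$ is one orbit, and the elements of
$\cT$ fixed by $G\cap P_D$ form the set $\cT_D\sqcup-\cT_D$. It follows that $G$
is transitive on $Y_D/P_D$ with stabilizer $G\cap P_D$.

The representation $\Sigma$ is induced from the line spanned by $1_D$, a
character of $\pm P_D$. By Frobenius reciprocity,
$f\mapsto\langle f(\cdot),1_D\rangle$ identifies $U$ with the space of
$P_D$-invariant functions $f'$ on $Y$ that are odd in $\tau$. For
$\gamma\in G\cap P_D$, such a function satisfies
$f'(g+\gamma,\tau)=f'(g,\gamma\tau)$, and $\gamma\tau=\pm\tau$. So $f'$ is
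invariant under $G\cap P_D$ exactly when it is supported over
$\cT_D\sqcup-\cT_D$. Restriction to $Y_D$ gives the isomorphism.
\end{proof}

If $r$ is odd, then $G\cap P_D=0$ for $D=0$. If $s$ is odd, the same holds for
$D=A[2]$. In both cases $U$ is the permutation representation of a $G$-torsor, as
stated in Theorem~\ref{main}(b).

\section{The Galois action on the cohomology}\label{sec:galois}

\subsection{Varieties of Kummer type in characteristic zero}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $k$ is finitely generated and embed $\kbar$ in $\C$. Two
finite-dimensional $\Ql$-representations of a group that are isomorphic over
$\overline\Q_\ell$ are isomorphic. So we may use coefficients in
$\overline\Q_\ell\cong\C$. The representations $\bR_m$ are defined over $\Ql$
because $\bG$ is split.

The group $\mathcal G=\Gamma\rtimes\Gal_k$ acts on $H^*(X)$ by graded algebra
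automorphisms. By Theorem~\ref{rigid}, each $\sigma\in\mathcal G$ agrees on $R$
with $\rho(\psi(\sigma))$ for a unique $\psi(\sigma)\in\bG$. The map $\psi$ is a
homomorphism that is trivial on $\Gamma$. It takes values in $\bG(\Ql)$, since
$\bG\to\GL(H^3)$ is a closed immersion. Put
\[
\theta(\sigma)=\rho(\psi(\sigma))^{-1}\circ\sigma.
\]
This automorphism fixes $R$, so it commutes with $\rho$. Hence $\theta$ is an
action of $\mathcal G$ by $R$-linear maps, and it extends the action of $\Gamma$.

On $H^2(X)(1)$, the element $\sigma$ acts as the scalar
$\cyc(\sigma)\nu(\psi(\sigma))$ times an element of $\mathrm{SO}(q)$. It fixes an
ample class, whose square is nonzero, so the scalar is $\pm1$. Taking
determinants gives
\begin{equation}\label{norm}
\nu\circ\psi=\epsilon\cdot\cyc^{-1},\qquad\epsilon^2=1.
\end{equation}
By Proposition~\ref{inject}, $\bG$ acts by $\nu^j$ on the degree $2j$ part of the
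image of $\cl$. So on this part $\theta$ is the Galois action on $H^{2j}(X)(j)$
twisted by $\epsilon^j$. The codimension of $W_\kappa$ is even. Thus $j$ is even
for the classes $[W_\kappa]$ and odd for the new classes. In view of
Definition~\ref{defU}, the map $\cl$ intertwines the action on $U(X)$ with
$\theta$.

Let $\chi$ be a character of order $d=n/m$, with stabilizer
$\mathcal G_\chi\subset\mathcal G$. By Proposition~\ref{structure}(a), the
$R$-module $H_\chi$ is generated by a line that is stable under
$\theta(\mathcal G_\chi)$. So $\theta(\mathcal G_\chi)$ acts on all of $H_\chi$ by
scalars. By Proposition~\ref{inject}, $\cl$ embeds the line $U(X)_\chi$ in
$H_\chi$, and this identifies the scalars. With Proposition~\ref{structure}(b),
we get
\[
H_\chi\cong U(X)_\chi\otimes\bigl((\bR_m\otimes\nu^{n-m})\circ\psi\bigr)
\]
as representations of $\mathcal G_\chi$. Now induce to $\mathcal G$, use the
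projection formula, and sum over the orbits of characters.
\end{proof}

\subsection{The varieties $K_A(v)$ in characteristic zero}\label{sec:charzero}
We prove Theorem~\ref{main} when $k$ is finitely generated over $\Q$. This
implies it for every field of characteristic zero.

Over $\overline\Q_\ell$, identify $H^1(A)$ with the space $E$ of
Section~\ref{sec:ring}. Then
\[
\psi_0\colon\Gal_k\to\bG_6\subset\bG,\qquad
\sigma\mapsto(\sigma|_{H^1(A)},\cyc(\sigma)^{-1})
\]
satisfies $\bR_m\circ\psi_0=R_m^*(A)$. The representations $H^2$ and $H^3$ of
$\bG$ restrict to $\bigwedge^2E\oplus\nu$ and $\bigwedge^3E\oplus(E\otimes\nu)$ on
$\bG_6$. By Lemma~\ref{lowdegree} and \eqref{norm}, the homomorphisms $\psi$ and
$\psi_0$ give isomorphic Galois representations on $H^2$, on $H^3$, and on $\nu$.
The representation ring of $\bG$ is generated by $\nu^{\pm1}$, $H^2$,
$\bigwedge^2H^2$ and $H^3$. So $\bR_m\circ\psi$ and $\bR_m\circ\psi_0$ have the
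same character in each degree.

By Faltings' theorem \cite[Ch.~VI]{FW}, $H^1(A)$ is semisimple, and hence so is
$H^3(K)$. As $H^3$ is a faithful representation of $\bG$, the images of $\psi$ and
$\psi_0$ have reductive Zariski closures. Therefore $\bR_m\circ\psi$ and
$\bR_m\circ\psi_0$ are semisimple, and so they are isomorphic.
Theorem~\ref{general} now gives a $G\rtimes\Gal_k$-equivariant isomorphism
\begin{equation}\label{generic}
H^i(K)\cong\bigoplus_{dm=n}U(K)_d\otimes R_m^{\,i-2(n-m)}(A)(m-n),
\end{equation}
and $U(K)$ is computed in Proposition~\ref{computeU}. \qed

\subsection{Positive characteristic}\label{sec:charp}
Let $\Char k=p>0$. We specialize \eqref{generic} along a normal base. Let $\Pi$
be the saturation of $\Z H+\Z l$ in $\NS(A_\kbar)$. It is fixed by $\Gal_k$, and
its rank $\varrho$ is at most $2$.

\begin{lemma}\label{normal}
There is a normal integral scheme $S$, flat and of finite type over $\Z$, with an
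abelian surface $\mathcal A\to S$ and a map $\Pi\to\NS(\mathcal A/S)$, whose
pullback along some morphism $\Spec k\to S$ is $(A,\Pi)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the stack of abelian surfaces with a map from $\Pi$ to the
N\'eron--Severi group that preserves intersection numbers and sends $H$ to a
polarization. It is of finite type over $\Z$ and unramified over a moduli stack
of polarized abelian surfaces. A field-valued point of such a stack lifts to a
smooth chart \cite[Thm.~6.3]{LMB}. So it suffices to show that $\mathcal S$ is
normal and flat over $\Z$ at the point $(A,\Pi)$.

The deformation space of an abelian surface is smooth of relative dimension $4$,
and each class in a basis of $\Pi$ imposes one equation \cite[\S2]{Oort}. Thus
every component of $\mathcal S$ has dimension at least $5-\varrho\ge3$. Moreover,
$\mathcal S$ is smooth of relative dimension $4-\varrho$ at each geometric point
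$A'/k'$ where
\begin{equation}\label{c1}
\Pi\otimes k'\to H^1(A',\Omega^1)
\end{equation}
is injective. This holds in characteristic zero.

We claim that it also holds if $A'$ is not supersingular and $\Pi$ is saturated
in $\NS(A')$. The module $H^1_{\mathrm{cris}}(A')$ then splits by slopes as
$\DD_0\oplus\DD_{1/2}\oplus\DD_1$, where $\DD_{1/2}$ has rank $0$ or $2$. The
slope one part of $H^2_{\mathrm{cris}}(A')$ is the direct summand
$\DD'=(\DD_0\otimes\DD_1)\oplus\bigwedge^2\DD_{1/2}$. If $\varphi$ is Frobenius,
then $\varphi/p$ is bijective on $\DD'$, so
$\DD'=\DD'^{\varphi=p}\otimes W(k')$. Also, $\DD'/p$ injects into
$H^1(A',\Omega^1)$. Finally, $\NS(A')/p$ injects into $\DD'^{\varphi=p}/p$.
Indeed, if $c_1(\lambda)$ is divisible by $p$, then so is $\phi_\lambda$, and so
is $\lambda$ by \cite[\S23, Thm.~3]{Mum}. This proves the claim.

The lattice $\Pi$ is saturated at every generization of $(A,\Pi)$, since
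specialization is injective on N\'eron--Severi groups. In characteristic $p$, the
locus of polarized abelian surfaces of $p$-rank zero has dimension $1$, for any
degree of polarization \cite[Thm.~4.1]{NO}. So \eqref{c1} is injective at all
generizations of $(A,\Pi)$ of codimension at most one. Hence, at $(A,\Pi)$, the
stack $\mathcal S$ is a local complete intersection that is smooth over $\Z$ in
codimension one. It is therefore normal and flat there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in characteristic $p$]
Take $S$ as in Lemma~\ref{normal}. The torsor $B$ extends to a smooth scheme over
$S$. Replacing $S$ by this scheme, we may assume that $b$ extends to a section.
Let $s_0\in S$ be the image of $\Spec k$. It suffices to treat the case
$k=k(s_0)$.

The relative moduli space $\mathcal M\to S$ is projective \cite{Lan}. After
shrinking $S$ around $s_0$, it consists of stable sheaves. It is then smooth over
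$S$, because the trace identifies the obstruction to deforming a stable sheaf
with the obstruction to deforming its determinant, and the latter vanishes;
compare \cite[Prop.~6.9]{FL}. We write $\mathcal K$, $\mathcal P$ and
$\mathcal G$ for the relative versions of $K$, $P$ and $G_A(v)$.

The function field of $S$ is finitely generated over $\Q$, so \eqref{generic}
holds for the generic fiber. Now replace $S$ by its henselization at $s_0$. As $S$
is normal, this is an integral scheme, and the Galois group of its function field
$F$ surjects onto $\Gal_k$. The isomorphism \eqref{generic} holds over $F$.

Let $\mathcal G^0$ be the identity component of the finite flat group scheme
$\mathcal G$, and put $G^0=\mathcal G^0(\bar F)$. Then
$\mathcal G(\bar F)/G^0=G$. The scheme
$\mathcal M'=(\mathcal P\times_S\mathcal K)/\mathcal G^0$ is finite \'etale over
$\mathcal M$, so it is smooth and proper over $S$. On the special fiber, the map
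$\mathcal P\times_S\mathcal K\to\mathcal M'$ is a universal homeomorphism. On the
geometric generic fiber, it is the quotient by $G^0$, which acts trivially on the
cohomology of $\mathcal P$. Smooth and proper base change for $\mathcal M'$
therefore shows that specialization gives an isomorphism
\[
H^*(P)\otimes H^*(K)\to H^*(\mathcal P_F)\otimes H^*(\mathcal K_F)^{G^0}.
\]
This map is the tensor product of the specialization maps of $\mathcal P$ and
$\mathcal K$. Hence
\[
H^*(K)\cong H^*(\mathcal K_F)^{G^0},
\]
compatibly with $\Gal_F\to\Gal_k$. Also $R_m^*(\mathcal A_F)\cong R_m^*(A)$. By
\eqref{generic}, it remains to identify $U(\mathcal K_F)^{G^0}$ with $U$.

(a) If $n$ is odd, $T$ extends to a $\mathcal G$-torsor over $S$, and reduction
gives $T(\bar F)/G^0=T(\kbar)$.

(b) Let $n$ be even and $p$ be odd. Then $\mathcal P[2]$, $\mathcal G[2]$ and the
scheme of symmetric points of $B$ are finite \'etale over $S$. So $\Sigma$,
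$\cH$, $\cT$ and the points $b_\tau$ specialize. In particular, the properties
stated in Construction~\ref{cons} hold over $k$. The set $Y$ extends to a
$\mathcal G$-torsor over $\cT$, so $Y(\bar F)/G^0=Y(\kbar)$. Thus
$U(\mathcal K_F)^{G^0}=U$.

(c) Let $n$ be even and $p=2$. Apply Lemma~\ref{perm} over $F$ with
$D=\mathcal A[2]^0(\bar F)$. The group $D^\perp$ comes from the Cartier dual of
the \'etale quotient of $\mathcal A[2]$, which is connected because $p=2$. So
$P_D$ reduces to zero, and $\mathcal G(\bar F)\cap P_D\subset G^0$. Since $\cT_D$
is one $P_D$-orbit, all the points $b_\tau$ with $\tau\in\cT_D$ have the same
reduction. We define $b_0\in B(\kbar)$ to be this point. It is symmetric, and it
is fixed by $\Gal_k$ because $\cT_D$ is stable under $\Gal_F$. Sending $(g,\tau)$
to the reduction of $g$ gives an equivariant map of $G$-torsors
$(Y_D/P_D)/G^0\to T_0$, which must be a bijection. By Lemma~\ref{perm}, we
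conclude that $U(\mathcal K_F)^{G^0}\cong\Ql[T_0]$.
\end{proof}

\section{Point counts and examples}\label{sec:examples}

\begin{cor}\label{points}
In Setting~\ref{setting}, let $k=\mathbb F_q$, and let $u_d$ be the trace of
Frobenius on $U_d$. Then
\[
\#K_A(v)(\mathbb F_q)=\sum_{dm=n}u_d\;q^{\,n-m}\,
\frac{\#A^{[m]}(\mathbb F_q)}{\#A(\mathbb F_q)}.
\]
\end{cor}

\begin{proof}
Apply the Grothendieck--Lefschetz trace formula to Theorem~\ref{main} and to the
isomorphism $H^*(A)\otimes R_m^*(A)\cong H^*(A^{[m]})$.
\end{proof}

\begin{example}\label{ex:torsor}
The torsor $T$ can be nontrivial. Let $k$ be a finite field of characteristic
other than $3$, and suppose that $A[3]\subset A(k)$. Choose
$a\in A(k)\setminus3A(k)$. Let $v=(1,0,-3)$, and let $K_A(v)$ be the fiber over
$a$ of the summation map $A^{[3]}\to A$. Then $T\cong\{x\in A:3x=2a\}$ has no
rational point. So Frobenius has trace $-1$ on $U_3$, whereas it has trace $80$ on
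the corresponding part of $\Ql[G]$.

Thus \cite[Thm.~1.1]{FH} should be read with the hypothesis that $T$ is trivial.
This hypothesis enters through \cite[Lem.~3.9]{FH}, which takes a rational
preimage under the isogeny $\phi$.
\end{example}

\begin{example}\label{ex:signs}
For every even $n\ge4$, the representation $U$ can differ from the permutation
representation of every $G$-torsor. Let $\Char k=0$, and let $\NS(A_\kbar)$ be
generated by a polarization $l$ of type $(1,n)$. Take $v=(0,l,n)$. Then
$G=\ker\phi_l\times\ker\phi_{\hat l}$, and $G[2]=D\times D^\perp$ for
$D=A[2]\cap\ker\phi_l$. The function $\tau=2\cdot1_D$ lies in $\cT$ and is Galois
invariant. We take $b=b_\tau$.

Choose a basis $a_1,a_1',a_2,a_2'$ of $H_1(A_\C,\Z)$ in which $l(a_1,a_1')=1$,
$l(a_2,a_2')=n$, and the two planes are orthogonal. The map $\sigma$ that fixes
$a_1$ and $a_2$ and sends
\[
a_1'\mapsto a_1'-a_2,\qquad a_2'\mapsto a_2'-na_1
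\]
preserves $l$. It is therefore a monodromy operator for $(1,n)$-polarized abelian
surfaces. So it is realized by an element of $\Gal_k$ when $A$ is the generic such
surface over the function field of a suitable finite cover of the moduli space.

The map $\sigma$ acts trivially on $\ker\phi_l$ and on
$\ker\phi_{\hat l}\cong A[n]/\ker\phi_l$, hence on $G$. It has exactly $8$ fixed
points on $A[2]$. It fixes the points $(\gamma,\tau)\in Y$ for $\gamma\in G$, and
these represent all $n^4/16$ orbits of $\cH$. So $\sigma$ has trace
$8\cdot n^4/16=n^4/2$ on $U$. On the other hand, $\sigma$ acts on any $G$-torsor
by a translation, so its trace on the permutation representation is $0$ or $n^4$.

For $n=4$, the variety $K_A(v)$ is a sixfold. The trace of $\sigma$ on the
$240$-dimensional summand $U_4$ of $H^6(K_A(v))(3)$ is $112$, although $\sigma$
acts trivially on $G_A(v)$.
\end{example}

\begin{thebibliography}{LQW02}

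\bibitem[BO22]{BO} T.~Beckmann and G.~Oberdieck, Equivariant categories and fixed
loci of holomorphic symplectic varieties, \emph{Algebr. Geom.} 9 (2022).

\bibitem[BNS11]{BNS} S.~Boissi\`ere, M.~Nieper-Wi\ss kirchen, and A.~Sarti, Higher
dimensional Enriques varieties and automorphisms of generalized Kummer varieties,
\emph{J. Math. Pures Appl.} 95 (2011), 553--563.

\bibitem[FW84]{FW} G.~Faltings, G.~W\"ustholz, et al., \emph{Rational points},
Vieweg, 1984.

\bibitem[Flo22]{Flo22} S.~Floccari, Galois representations on the cohomology of
hyper-K\"ahler varieties, \emph{Math. Z.} 301 (2022); arXiv:2007.01841.

\bibitem[Flo23]{Flo23} S.~Floccari, The Hodge and Tate conjectures for
hyper-K\"ahler sixfolds of generalized Kummer type, arXiv:2308.02267.

\bibitem[FF26a]{FF1} S.~Floccari and L.~Fu, On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension divisible by
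four, arXiv:2610.31740.

\bibitem[FF26b]{FF2} S.~Floccari and L.~Fu, On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension not divisible by
4, arXiv:2612.14964.

\bibitem[Fre20]{Frei} S.~Frei, Moduli spaces of sheaves on K3 surfaces and Galois
representations, \emph{Selecta Math.} 26 (2020), Paper No.~6.

\bibitem[FH22]{FH} S.~Frei and K.~Honigs, Groups of symplectic involutions on
symplectic varieties of Kummer type and their fixed loci, arXiv:2207.14035.

\bibitem[FL21]{FL} L.~Fu and Z.~Li, Supersingular irreducible symplectic
varieties, in \emph{Rationality of varieties}, Progr. Math. 342, Birkh\"auser,
2021.

\bibitem[FTV19]{FTV} L.~Fu, Z.~Tian, and C.~Vial, Motivic hyper-K\"ahler
resolution conjecture, I: generalized Kummer varieties, \emph{Geom. Topol.} 23
(2019); arXiv:1608.04968.

\bibitem[GS93]{GS} L.~G\"ottsche and W.~Soergel, Perverse sheaves and the
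cohomology of Hilbert schemes of smooth algebraic surfaces, \emph{Math. Ann.} 296
(1993), 235--245.

\bibitem[Hai98]{Hai} M.~Haiman, $t,q$-Catalan numbers and the Hilbert scheme,
\emph{Discrete Math.} 193 (1998), 201--224.

\bibitem[HT13]{HT} B.~Hassett and Y.~Tschinkel, Hodge theory and Lagrangian planes
on generalized Kummer fourfolds, \emph{Mosc. Math. J.} 13 (2013), 33--56.

\bibitem[KMO22]{KMO} L.~Kamenova, G.~Mongardi, and A.~Oblomkov, Symplectic
involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds, \emph{Bull. Lond.
Math. Soc.} 54 (2022), 894--909.

\bibitem[Lan04]{Lan} A.~Langer, Moduli spaces of sheaves in mixed characteristic,
\emph{Duke Math. J.} 124 (2004), 571--586.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem[LS03]{LS} M.~Lehn and C.~Sorger, The cup product of Hilbert schemes for
K3 surfaces, \emph{Invent. Math.} 152 (2003), 305--329.

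\bibitem[LQW02]{LQW} W.-P.~Li, Z.~Qin, and W.~Wang, Vertex algebras and the
cohomology ring structure of Hilbert schemes of points on surfaces, \emph{Math.
Ann.} 324 (2002), 105--133.

\bibitem[LL97]{LL} E.~Looijenga and V.~Lunts, A Lie algebra attached to a
projective variety, \emph{Invent. Math.} 129 (1997), 361--412.

\bibitem[Mar02]{Ma02} E.~Markman, Generators of the cohomology ring of moduli
spaces of sheaves on symplectic surfaces, \emph{J. Reine Angew. Math.} 544 (2002),
61--82.

\bibitem[Mar23]{Ma23} E.~Markman, The monodromy of generalized Kummer varieties
and algebraic cycles on their intermediate Jacobians, \emph{J. Eur. Math. Soc.} 25
(2023), 231--321.

\bibitem[Mum70]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University
Press, 1970.

\bibitem[NW09]{NW} M.~Nieper-Wi\ss kirchen, Twisted cohomology of the Hilbert
schemes of points on surfaces, \emph{Doc. Math.} 14 (2009); arXiv:0708.1437.

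\bibitem[NO80]{NO} P.~Norman and F.~Oort, Moduli of abelian varieties, \emph{Ann.
of Math.} 112 (1980), 413--439.

\bibitem[Oor71]{Oort} F.~Oort, Finite group schemes, local moduli for abelian
varieties, and lifting problems, \emph{Compositio Math.} 23 (1971), 265--296.

\bibitem[Ver96]{Ver} M.~Verbitsky, Cohomology of compact hyperk\"ahler manifolds
and its applications, \emph{Geom. Funct. Anal.} 6 (1996), 601--611.

\bibitem[WW26]{WW} X.~Wen and Y.~Wen, On the Hodge conjecture for hyper-K\"ahler
varieties of generalized Kummer type: the remaining cases, arXiv:2612.01140.

\bibitem[Yos01]{Yos} K.~Yoshioka, Moduli spaces of stable sheaves on abelian
surfaces, \emph{Math. Ann.} 321 (2001), 817--884.

\end{thebibliography}

\end{document}
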